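\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Reflectionless Excitations of a One-Dimensional Quantum Droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We follow the collective modes of a one-dimensional quantum droplet, described by the Gross-Pitaevskii equation with cubic and quadratic nonlinearities, beyond the particle-emission threshold. We prove that every mode except the breathing one continues into the continuum as a real frequency at which the droplet transmits atoms without reflection, and that there are no other such frequencies. The proof maps the reflectionless problem onto a Hermitian one and holds for all values of the control parameter $\gamma\propto\delta g N^{2/3}$. It yields a sharp criterion: a droplet with repulsive mean-field coupling $\delta g$ is transparent at infinitely many energies, and a droplet with $\delta g\le0$ is transparent at none. In units of the threshold, the continued branches diverge as $1/\gamma$ on approaching the balance point. For flat-top droplets we obtain closed formulas for the evaporation probability of a phonon, the reflection probability of an atom, and the lifetimes of the modes in the continuum.
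\end{abstract}

\maketitle

Quantum fluctuations can hold a dilute Bose-Bose mixture together when its mean-field interactions almost cancel~\cite{Petrov2015}, and the resulting droplets have been observed in three dimensions~\cite{Experiments}. In one dimension (1D) the fluctuations act attractively, so that a self-bound state exists for either sign of the residual mean-field coupling $\delta g$~\cite{Petrov2016,Astrakharchik2018}. This state obeys a Gross-Pitaevskii equation (GPE) with cubic and quadratic nonlinearities and interpolates between a bright soliton and a flat-top liquid.

Tylutki, Astrakharchik, Malomed, and Petrov~\cite{Tylutki2020} obtained its discrete Bogoliubov spectrum numerically, with analytic results in the two extreme limits. They found that the breathing mode, labeled $\eta=2$, is always bound. Each higher mode reaches the particle-emission threshold at a critical atom number $N_\eta$, and there its branch ends. Later studies have addressed the breathing mode by quantum Monte Carlo methods~\cite{Parisi2020}, as well as stability, asymmetric mixtures, spin modes, and sound propagation~\cite{Later}. For related equations, internal modes have been treated rigorously for power-law nonlinearities and near the cubic soliton~\cite{Chang2007,Martel,Rialland}, and eigenvalues embedded in the continuum have been excluded~\cite{Collot2025}. To our knowledge, the continuum of the droplet, which describes its collisions with atoms, has not been analyzed. The cubic soliton is reflectionless at all energies~\cite{Kaup1990}, whereas a weak quintic term makes it reflect~\cite{Sinha2006}. For a general scatterer the zeros of reflection solve a non-Hermitian problem, and they can collide and leave the real axis~\cite{Reflectionless}.

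In this paper we determine all zeros of reflection of the droplet. They turn out to be the continuations of its collective modes: the branches of Ref.~\cite{Tylutki2020} with $\eta\ge3$ pass through the threshold and extend to arbitrarily large ratios of frequency to threshold. None of them reaches the balance point $\delta g=0$. Perfect transmission of atoms is therefore possible if and only if the mean-field interaction is repulsive. The same analysis proves that the breathing mode is always bound and that it is the only bound mode for $\delta g\le0$.

We use the rescaled GPE of Refs.~\cite{Petrov2016,Tylutki2020},
\begin{equation}
i\partial_t\phi=\left[-\partial_x^2/2+{\rm sign}(\delta g)|\phi|^2-|\phi|\right]\phi .
\label{gpe}
\end{equation}
Its ground state with norm $N$ is specified by $\gamma={\rm sign}(\delta g)N^{2/3}$, where $\gamma=0$ stands for the equation without the cubic term. In terms of the chemical potential $\mu<0$ and the coordinate $y=\sqrt{2|\mu|}\,x$, this state is $\phi_0=3|\mu|q(y)$, with
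\begin{equation}
q=1/D,\qquad D=1+b\cosh y,\qquad \epsilon\equiv1-b^2=\tfrac92|\mu|\,{\rm sign}(\delta g).
\end{equation}
For $\delta g>0$ we write $b=1/\cosh a$. Then $\epsilon=\tanh^2a$ and $N=\frac43(a-\tanh a)$, and the edges of a large droplet lie at $y=\pm a$. For $\delta g<0$ one has $N=\frac43(\sqrt{|\epsilon|}-\arctan\sqrt{|\epsilon|})$. Thus $b$ decreases monotonically from $\infty$ to $0$ as $\gamma$ grows, with $b=1$ at $\gamma=0$, and we use $b$ to label the droplets. Denoting $\partial_y$ by a prime, the function $\tau=D'/D=-q'/q$ satisfies
\begin{equation}
\tau^2=1-2q+\epsilon q^2,\qquad \tau'=q-\epsilon q^2>0 .
\label{tau}
\end{equation}

At frequency $\omega=\lambda|\mu|>0$, the sum and difference $F_\pm$ of the Bogoliubov amplitudes obey
\begin{equation}
L_\pm F_\pm=\lambda F_\mp,\qquad
L_-=1-\partial_y^2-3q+2\epsilon q^2,\qquad
L_+=1-\partial_y^2-6q+6\epsilon q^2 .
\label{bdg}
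\end{equation}
The emission threshold is $\lambda=1$. Above it, the bounded solutions describe an atom of momentum $p=\sqrt{\lambda-1}$, which the droplet reflects with probability $R$. We call $\lambda>1$ a transparency frequency if $R=0$.

Our main result is the following. There are continuous functions $b_2(\lambda)>b_3(\lambda)>\dots>0$, with $b_2$ defined for $0<\lambda<1$ and all the others for every $\lambda>0$, that have three properties.

(i) For $\lambda<1$, the droplet $b$ has a bound mode at $\lambda$ if and only if $b=b_\eta(\lambda)$ for some $\eta\ge2$. In this range each $b_\eta$ increases strictly from zero, and $b_2\to\infty$ as $\lambda\to1$.

(ii) For $\lambda>1$, the droplet $b$ is transparent at $\lambda$ if and only if $b=b_\eta(\lambda)$ for some $\eta\ge3$. In this range each $b_\eta$ is analytic.

(iii) For $\eta\ge3$, $b_\eta(\lambda)<1$ at all $\lambda$. Writing $b_\eta=1/\cosh a_\eta$, one has for $\lambda>1$
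\begin{equation}
\frac{(\eta-3)\pi}{2\sqrt{\lambda}}<a_\eta(\lambda)<\frac{(\eta-2)\pi}{2\sqrt{\lambda-1}} .
\label{bounds}
\end{equation}

The values $b_\eta(1)$ give the critical numbers $N_\eta$, which tend to infinity with $\eta$. By Eq.~(\ref{bounds}), $b_\eta\to1$ as $\lambda\to\infty$, so each branch with $\eta\ge3$ sweeps out the whole range $\gamma>0$. In a droplet with $\delta g>0$, the mode $\eta$ is therefore bound if $N>N_\eta$ and appears as a transparency frequency if $N<N_\eta$. Every such droplet has infinitely many transparency frequencies. In contrast, for $\delta g\le0$ we have $R>0$ at every $\lambda>1$, however close the droplet is to the reflectionless soliton.

The proof starts from a Darboux transformation, found for power-law nonlinearities in Ref.~\cite{Chang2007} and extended in Refs.~\cite{Martel,Rialland}. Let $S=\partial_y+\tau$. Equations~(\ref{tau}) give $L_-=S^\dagger S$, $L_+=1-\partial_y^2-6\tau'$, and $SS^\dagger=1-\partial_y^2-q$. For any function $V(y)$,
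\begin{equation}
S(V-\partial_y^2)S^\dagger=\partial_y^4-\partial_y(V+\tau^2+3\tau')\partial_y+(V\tau)'+V\tau^2-\tau'''-\tau\tau'',
\end{equation}
and exchanging $S$ with $S^\dagger$ amounts to $\tau\to-\tau$. Hence
\begin{equation}
SL_+S^\dagger-S^\dagger(1-\partial_y^2)S=2(\tau-\tau^3-3\tau\tau'-\tau'')'=0,
\label{mirror}
\end{equation}
where the last step uses Eqs.~(\ref{tau}). It follows that $F_+=(S^\dagger)^2w$ and $F_-=L_+F_+/\lambda$ solve Eqs.~(\ref{bdg}) whenever
\begin{equation}
(1+k^2)(1+k^2-q)\,w=\lambda^2w,\qquad k=-i\partial_y .
\label{weq}
\end{equation}
Identity~(\ref{mirror}) also gives $w=\lambda^{-3}(1+k^2)S^2F_-$, so the two four-dimensional solution spaces correspond one to one. Both maps preserve boundedness and decay. Far from the droplet, $(S^\dagger)^2$ multiplies $e^{ipy}$ and $e^{-ipy}$ by numbers of equal modulus. Equation~(\ref{weq}) thus has the same bound modes and the same $R$ as Eqs.~(\ref{bdg}).

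At large $|y|$ its solutions behave as $e^{\pm ipy}$ and $e^{\pm\beta y}$, where $\beta=\sqrt{\lambda+1}$. The first pair is real below the threshold and becomes $1,y$ at the threshold. A positivity argument similar to that of Ref.~\cite{Collot2025} excludes degeneracies. With $h=-(1+k^2-q)w/\lambda$, Eq.~(\ref{weq}) reads
\begin{equation}
w''=(1-q)w+\lambda h,\qquad h''=h+\lambda w .
\end{equation}
All the coefficients are positive because $q<1$. The solution with $w\simeq h\simeq e^{-\beta y}$ at $y\to+\infty$ is therefore positive, decreasing, and convex on the whole line, and so it is unbounded. Two independent bound modes at the same $\lambda$ could be combined into this solution, which is impossible. The same applies to two bounded solutions at $\lambda=1$, and to two reflectionless solutions proportional to $e^{ipy}$ at both ends. Each of these three kinds of solution is thus unique up to a factor.

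To prove (i), we set $g=qw$ and write Eq.~(\ref{weq}) as $P(k)Dg=(1+k^2)g$, with $P(k)=(k^2-p^2)(k^2+\beta^2)$. For $\lambda<1$ the symbol $P$ has no real zeros, and bound modes are the solutions of
\begin{equation}
b\cosh y\;g=[G(k)-1]\,g,\qquad
G=\frac{1+k^2}{P}=\frac12\left(\frac1{k^2+1-\lambda}+\frac1{k^2+\beta^2}\right).
\label{below}
\end{equation}
This is a Hermitian eigenvalue problem for $b$ in the space with squared norm $\int\cosh y\,|g|^2dy$. In this space $G$ is compact, so the positive eigenvalues are discrete and can accumulate only at zero. There are infinitely many of them, since $G>1$ near $k=0$. We denote them by $b_2>b_3>\dots$. By the min-max principle they increase strictly with $\lambda$, as $G$ does. They vanish for $\lambda\to0$ because $G-1\le\lambda^2/(1-\lambda^2)$.

Near the threshold we use the standard expansion for weakly bound 1D states~\cite{Simon1976}. With $\alpha=\sqrt{1-\lambda}$, the first term of $G$ has the kernel
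\begin{equation}
\frac{e^{-\alpha|y-y'|}}{4\alpha}=\frac1{4\alpha}-\frac{|y-y'|}{4}+O(\alpha|y-y'|^2).
\label{kernel}
\end{equation}
The remainder tends to zero in operator norm in the weighted space. The divergent term is positive and has rank one. Hence $b_2\to\infty$, while $b_3,b_4,\dots$ converge to the min-max values of the limiting problem restricted to $\int g\,dy=0$. This establishes (i).

Above the threshold Eq.~(\ref{below}) has singular coefficients, and the reflectionless condition is not Hermitian. We now remove both difficulties. For ${\rm Im}\,z_\pm=\pm1$, let $\mathcal M(z_+,z_-)$ be the set of smooth functions that behave, with all their derivatives, as $c_\pm e^{iz_\pm y}+O(e^{-\nu|y|})$ at $y\to\pm\infty$, for every $\nu<2$. By shifting the contour in the inverse Fourier integral, an equivalent description is that the transform $\hat g(k)=\int e^{-iky}g\,dy$ is meromorphic for $|{\rm Im}\,k|<2$, has at most simple poles at $z_\pm$, and decays faster than any power of ${\rm Re}\,k$ in closed substrips.

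A solution of Eq.~(\ref{weq}) is reflectionless exactly when $g\in\mathcal M(p+i,p-i)$. For $g$ in this set, $P(k)$ annihilates the nondecaying part of $e^{\pm y}g$, which is proportional to $e^{ipy}$. The transform of $P(k)e^{\pm y}g$ is then $P(k)\hat g(k\pm i)$, and Eq.~(\ref{weq}) is equivalent to
\begin{equation}
\frac b2\left[\hat g(k+i)+\hat g(k-i)\right]=\left[\frac{B(k)}{k^2-p^2}-1\right]\hat g(k),\qquad
B(k)=1-\frac{\lambda}{k^2+\beta^2},
\label{gdiff}
\end{equation}
for $|{\rm Im}\,k|<1$. For real $k$ we have $0<B<1$. The left-hand side of Eq.~(\ref{gdiff}) is regular at $k=-p$, which forces $\hat g(-p)=0$.

The decisive step is the substitution
\begin{equation}
\hat g(k)=E(k)\hat f(k),\qquad E(k)=\frac{\Gamma(1+ik-ip)}{\Gamma(ik+ip)} .
\label{euler}
\end{equation}
It is an Euler transformation in the variable $e^y$, of the kind known for Heun equations~\cite{Kazakov2008}. The idea of using an integral transformation to reach a positive operator goes back to Whiting's work on black-hole stability~\cite{Whiting1989}. In the strip $|{\rm Im}\,k|<2$, $E$ has one simple pole, at $p+i$, and two simple zeros, at $-p$ and $-p+i$. Its modulus grows like $|k|$. Equation~(\ref{euler}) therefore maps the functions $g\in\mathcal M(p+i,p-i)$ with $\hat g(-p)=0$ one to one onto the functions $f\in\mathcal M(-p+i,p-i)$. Using
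\begin{equation}
\frac{E(k+i)}{E(k)}=\frac{k+p+i}{k-p},\qquad \frac{E(k-i)}{E(k)}=\frac{k-p-i}{k+p},
\end{equation}
and multiplying Eq.~(\ref{gdiff}) by $(k^2-p^2)/E$, we find
\begin{equation}
\frac b2\left[(k+p)(k+p+i)\hat f(k+i)+(k-p)(k-p-i)\hat f(k-i)\right]=\left[p^2+B(k)-k^2\right]\hat f(k).
\end{equation}
The factors $k\pm p$ cancel the real poles of $\hat f(k\pm i)$. In coordinate space this is the equation $Hf=0$, with
\begin{equation}
H=bW+k^2-p^2-B(k),\qquad
W=\tfrac12\left[(k+p)e^{y}(k+p)+(k-p)e^{-y}(k-p)\right].
\label{H}
\end{equation}

The operator $H$ is Hermitian, and $W$ is positive. Their quadratic forms are defined on the space $X$ of functions with $\int\cosh y\,(|f|^2+|f'|^2)dy<\infty$. The form of $W$ is equivalent to this squared norm, since $\|e^{\pm y/2}(k\pm p)f\|=\|(k\pm p\pm i/2)e^{\pm y/2}f\|$.

We must also check that every solution of $Hf=0$ in $X$ belongs to $\mathcal M(-p+i,p-i)$. Put $v=(k^2+\beta^2)^{-1}f$. Then $Hf=0$ becomes a system of differential equations, which at $y\to+\infty$ reads
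\begin{equation}
(k+p-i)(k+p)f=O(e^{-y})\cdot(f,f',f'',v),\qquad (k^2+\beta^2)v=f .
\end{equation}
Its four solutions behave as $e^{-ipy}$, $e^{-ipy-y}$, and $e^{\pm\beta y}$. Square integrability leaves only the two decaying ones, so $f$, $v$, and their derivatives are $O(e^{-y})$. Inserting this into the first equation gives $f=c_+e^{-ipy-y}+O(e^{-2y})$. The other end follows by parity. We conclude that, for $\lambda>1$, the reflectionless solutions correspond one to one to the zero modes of $H$ in $X$.

For $\lambda\ge1$ the condition $Hf=0$ is the Hermitian eigenvalue problem
\begin{equation}
bWf=[p^2+B(k)-k^2]f ,
\label{above}
\end{equation}
in which the eigenvalue is the droplet parameter $b$. The embedding of $X$ in $L^2$ is compact, $p^2+B$ is bounded, and $-k^2\le0$. The positive eigenvalues are therefore discrete and can accumulate only at zero. There are infinitely many, because the bracket is positive near $k=0$. We denote them by $b_3>b_4>\dots$. They are simple by the uniqueness shown above, where for $p=0$ one notes that $w=Df'$ is a bounded solution of Eq.~(\ref{weq}). Being simple and isolated, they are analytic in $p$.

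At $p=0$ the substitution $g=f'$ maps $X$ onto the functions with $\int g\,dy=0$. On these functions the second term of Eq.~(\ref{kernel}) acts as $1/(2k^2)$, so the limit of $G$ is $B/k^2$. The limiting problem found below the threshold is then exactly Eq.~(\ref{above}). Each branch with $\eta\ge3$ is thus continuous across $\lambda=1$, and (ii) is proved.

To obtain (iii), we complete the square in Eq.~(\ref{H}). The relation $D\tau^2=D-2+\epsilon q$ gives $H=(k+p\tau)D(k+p\tau)-p^2\epsilon q-B$. With $f=D^{-ip}u$, the quadratic form becomes
\begin{equation}
\langle f,Hf\rangle=\int\left(D|u'|^2-p^2\epsilon q|u|^2\right)dy-\langle f,Bf\rangle .
\label{form1}
\end{equation}
Integration by parts, with $D''=D-1$, shows that $\int D|u'|^2dy=\int[D|Su|^2+(1-\epsilon q)|u|^2]dy$. Substituting this and the expression for $B$, we arrive at
\begin{equation}
\langle f,Hf\rangle=\int D|Su|^2dy+\lambda\left\langle f,\frac1{k^2+\beta^2}f\right\rangle-\lambda\epsilon\int q|u|^2dy .
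\label{form2}
\end{equation}
The first term is nonnegative, the second is positive, and $\epsilon$ has the sign of $\delta g$. For $\delta g\le0$, therefore, $H$ is strictly positive and has no zero mode. This gives $b_\eta<1$ for all $\eta\ge3$ and $\lambda\ge1$. For $\lambda<1$ the same inequality follows from the monotonicity in (i).

For $\delta g>0$ we pass to the coordinate $\zeta=\sqrt\epsilon\int_0^yq\,dy$, which ranges over $(-a,a)$, and put $n=\eta-2$. Since $B>0$, Eqs.~(\ref{form1}) and (\ref{form2}) imply
\begin{equation}
\int_{-a}^{a}\left(|Au|^2-\lambda|u|^2\right)d\zeta<\frac{\langle f,Hf\rangle}{\sqrt\epsilon}<\int_{-a}^{a}\left(|\partial_\zeta u|^2-p^2|u|^2\right)d\zeta ,
\label{sandwich}
\end{equation}
where $A=\partial_\zeta-\partial_\zeta\ln q$ and $u(\pm a)=0$. For $a=n\pi/2p$, the right inequality makes $H$ negative on the span of the first $n$ sine modes of the interval. By the min-max principle $b<b_\eta$ for this $a$, which is the upper bound in Eq.~(\ref{bounds}).

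For the lower bound, take $b=b_\eta$. Then $H\le0$ on an $n$-dimensional subspace, so the $n$th eigenvalue of $A^\dagger A$ is smaller than $\lambda$. The first eigenvalue is zero, with $u=q$. The others are Dirichlet eigenvalues of $AA^\dagger=-\partial_\zeta^2+(\partial_\zeta\ln q)^2-\partial_\zeta^2\ln q$. The potential here is nonnegative, because $\partial_\zeta q=-\tau/\sqrt\epsilon$ decreases and $q$ is concave in $\zeta$. The $n$th eigenvalue of $A^\dagger A$ is consequently at least $[(n-1)\pi/2a]^2$. This completes the proof of (i)--(iii).

We now turn to flat-top droplets, for which the whole function $R$ can be found. An isolated edge has $D=1+e^y$, with the liquid at $y<0$. In the liquid, Eq.~(\ref{weq}) has phonon solutions $e^{\pm iKy}$ and evanescent ones $e^{\pm\kappa y}$, where $K^2(1+K^2)=\lambda^2$ and $\kappa^2=1+K^2$. Note that $K>p$. The edge problem is solved exactly by $w=(1+e^y)g$, with
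\begin{equation}
g=\int_{1/2-i\infty}^{1/2+i\infty}\frac{ds}{2\pi i}\,J(s)e^{-sy},\qquad
J=\frac{\Gamma(s+iK)\Gamma(s-iK)\Gamma(s+\kappa)\Gamma(1-ip-s)\Gamma(1+\beta-s)}{\Gamma(1+\kappa-s)\Gamma(s-ip)\Gamma(s+\beta)} .
\label{edge}
\end{equation}
Indeed, $J$ decays exponentially along the contour and obeys
\begin{equation}
\frac{J(s+1)}{J(s)}=-\frac{(s^2+K^2)(s^2-\kappa^2)}{(s^2+p^2)(s^2-\beta^2)}=G(is)-1 .
\end{equation}
Multiplying $g$ by $e^y$ replaces $J(s)$ with $J(s+1)$ and displaces the contour. Moving the contour back adds only a multiple of $e^{ipy}$, which $P(k)$ annihilates. Hence $P(k)w=(1+k^2)g$, as required.

In vacuum, the pole at $s=1-ip$ makes $w$ a purely outgoing wave. In the liquid, the poles at $s=\mp iK$ give $w\propto e^{iKy}+\rho e^{-iKy}$. The ratio of the two residues is
\begin{equation}
\rho=\frac{\sinh\pi(K-p)}{\sinh\pi(K+p)}\,e^{2i\vartheta},\qquad
\vartheta=\arg\frac{\Gamma(1+2iK)\,\Gamma(\kappa+iK)\,\Gamma(1+\kappa+iK)}{\Gamma(1+iK+ip)\,\Gamma(1+iK-ip)\,\Gamma(\beta+iK)\,\Gamma(1+\beta+iK)} ,
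\label{rho}
\end{equation}
where we used $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$. By flux conservation, a phonon that hits the edge is converted into a free atom with probability
\begin{equation}
1-|\rho|^2=\frac{\sinh(2\pi K)\sinh(2\pi p)}{\sinh^2\pi(K+p)} .
\end{equation}
This process is the quantum evaporation studied numerically for superfluid helium~\cite{Dalfovo}. Its probability has the same form as the transmission over a smooth potential step~\cite{Landau}, with the Bogoliubov wave number $K$ on the liquid side. The evanescent channels affect only the phase.

For $a\to\infty$ at fixed $\lambda>1$, the half $y>0$ of the droplet is such an edge shifted by $a$, up to a correction to $q$ whose absolute integral is $O(e^{-a})$. Besides solution~(\ref{edge}) and its conjugate, one further edge solution is bounded in vacuum. It grows exponentially into the liquid, and matching at $y=0$ forces its amplitude there to be $O(e^{-a})$. To this accuracy, the wave transmitted to the right equals $e^{iKy}+ze^{-iKy}$ in the interior, with $z=\rho e^{2iKa}$. The outgoing wave on the left is its mirror image, and the incoming wave is the conjugate of that image. Expanding the transmitted wave in these two gives amplitudes in the ratio $(z-z^*)/(1-z^2)$, so that
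\begin{equation}
R=\frac{4|\rho|^2\sin^2\Theta}{(1-|\rho|^2)^2+4|\rho|^2\sin^2\Theta}+O(e^{-a}),\qquad \Theta=2Ka+2\vartheta .
\label{fp}
\end{equation}
The transparency frequencies of a large droplet are thus the standing-phonon frequencies, $\sin\Theta=0$. Each is accompanied by a complex resonance, $z^2=1$. To leading order in $1/a$, the population of this resonance decays at the rate $(|\mu|/a)(d\lambda/dK)\ln(1/|\rho|)$. As a check, at the threshold $K^2=(\sqrt5-1)/2$, and Eq.~(\ref{rho}) gives $\vartheta\approx0.318$. The condition $\Theta=(\eta-2)\pi$ then reads $N_\eta\approx2.664(\eta-2)-1.873$. This reproduces the values $6.119$, $8.783$, and $11.447$ reported in Ref.~\cite{Tylutki2020} for $\eta=5,6,7$.

Finally, we follow a fixed branch to the opposite end, $\lambda\to\infty$. By Eq.~(\ref{bounds}), $b\to1$ and the product $\Lambda=\lambda\epsilon$ stays bounded. In terms of $u$, the operator $B$ in Eq.~(\ref{form1}) is $1-\lambda/[(k-p\tau)^2+\beta^2]$. It is uniformly bounded and converges strongly to $\tau^2/(1+\tau^2)$, where now $\tau=\tanh(y/2)$. Since $X$ is compactly embedded in $L^2$, the form~(\ref{form1}) converges in norm on $X$ along any sequence on which $\Lambda$ converges. Its $n$th min-max value, which is zero on the branch, therefore remains zero in the limit. At $b=1$ we have $d\tau=q\,dy$ and $q=(1-\tau^2)/2$. It follows that $\Lambda$ tends to the $n$th eigenvalue $\Lambda_n$ of
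\begin{equation}
-\frac{d^2u}{d\tau^2}-\frac{2\tau^2}{1-\tau^4}\,u=\Lambda u,\qquad u(\pm1)=0 .
\label{limit}
\end{equation}
With $|\mu|=2\epsilon/9$ and $N\simeq\frac49\epsilon^{3/2}$, this gives
\begin{equation}
\omega_\eta\to\frac29\Lambda_{\eta-2},\qquad
\frac{\omega_\eta}{|\mu|}\simeq\left(\frac49\right)^{2/3}\frac{\Lambda_{\eta-2}}{\gamma}\qquad(\gamma\to0^+).
\end{equation}
For the positive trial function $u=1-\tau^2$, the left-hand side of Eq.~(\ref{limit}) equals $2u/(1-\tau^4)$. The minimum of the ratio $2/(1-\tau^4)$ bounds $\Lambda_1$ from below, and the Rayleigh quotient bounds it from above. Hence $2<\Lambda_1<15(\pi-2)/8\approx2.14$.

In conclusion, the collective modes of a 1D quantum droplet survive their crossing of the emission threshold as frequencies of perfect transmission, and they account for all such frequencies. They disappear only at the balance point $\delta g=0$. A single zero in the reflection of atoms therefore certifies that the droplet has a repulsive mean-field interaction. We have shown that each continued branch is a graph over $\omega/|\mu|$. We have not proved that it is monotonic above the threshold, so we do not exclude that a given droplet meets the same branch more than once. All the results concern the scalar equation~(\ref{gpe}). Applying them to a mixture requires incident atoms in the same superposition of components as the droplet, and frequencies well below the energy scale of the relative motion of the components. The spin channel, external trapping, and transverse excitations remain to be included.

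\end{document}
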